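\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\ka}{\kappa}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\reg}{^{\rm reg}}
\newcommand{\sing}{^{\rm sing}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}

\title{Gaussian Speckle at Several Frequencies Beyond the Scintillation Regime and Stability of Time Reversal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A wave that has travelled far through a random medium is expected to form a speckle pattern with complex Gaussian statistics. For the It\^o--Schr\"odinger model this is known in the scintillation regime, in which the medium fluctuations tend to zero while the optical depth stays bounded or grows very slowly. We remove both restrictions for media with a smooth and rapidly decaying covariance. We bound the error in the Gaussian summation rule for moments of any order, at arbitrary frequencies, uniformly in the propagation distance. For square-integrable sources and receivers the relative error decays like the inverse of the distance, and this rate is optimal. It follows that, in a fixed medium, a plane wave or a beam converges at long distance to a circular Gaussian field in space and frequency. As an application we find the limit law and the signal-to-noise ratio of a time-reversed wave.
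\end{abstract}

\section{Introduction}

The reliability of focusing and imaging through a scattering medium depends on field moments of order four and higher. In the white-noise paraxial regime these moments satisfy closed equations \cite{Ish}, but explicit solutions are not available beyond order two. In practice they are computed as if the field were Gaussian, on the strength of formal arguments such as those of \cite{Das}. The claim that this becomes exact at long distance is known as the Gaussian conjecture; see \cite{Gar}. A Gaussian stationary solution was studied in \cite{FPS}.

The known convergence results involve two parameters: the strength $\eps$ of the medium covariance, and the optical depth $z$, which is the distance in units comparable to the scattering mean free path. The scintillation regime is the limit $\eps\to0$. For bounded $z$, Garnier and S\o lna proved that the fourth-order moment obeys the Gaussian summation rule in this limit, first at one frequency \cite{GS16} and then at four frequencies within $O(\eps)$ of each other \cite{GS22}. Gaussian limits for the phase-compensated Fourier transform of the field were obtained in \cite{BKR,GK}. The strongest results we know of are due to Bal and Nair, who treat moments of all orders for broad beams, at one frequency in \cite{BN1} and at nearby frequencies in \cite{BN2}. They reach optical depths of order $(\ln\ln\eps^{-1})^2$. All these works require $\eps\to0$, and the long-distance limit in a fixed medium is described in \cite{BN1} as seemingly out of range. Two questions motivate the present paper.

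\medskip
-- The first is the range of validity of the summation rule. Let $\cD$ denote the difference between a moment of order $N$ and the value given by the rule. In transverse dimension $d\ge2$, for sources whose Fourier transforms are finite measures, Proposition \ref{p:point} gives
\begin{equation}\label{intro}
\big|\cD\big(u_1(z,x_1),\dots,u_N(z,x_N)\big)\big|\lesssim\Big(\frac{\eps}{1+z}\Big)^{\alpha}
\qquad\text{for all }z\ge0\text{ and }0<\eps\le1 .
\end{equation}
Here $N$ and $\alpha\in(0,1)$ are arbitrary, and the frequencies of the fields $u_j$ need not be close. A similar bound holds for $d=1$. Thus the quasi-Gaussian property of \cite{GS22} holds uniformly in the distance, and it holds at long distance without weak coupling. We deduce \eqref{intro} from our main result, Proposition \ref{p:main}, which concerns arbitrary square-integrable sources and receivers. For $d\ge2$ it gives a relative error of order $\eps/z$ at large $z$, and Proposition \ref{p:sharp} shows that this order is attained. Proposition \ref{p:speckle} then proves the Gaussian conjecture in a fixed medium, for plane waves and for beams of any fixed width.

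\medskip
-- The second is the stability of time reversal. The signal-to-noise ratio (SNR) is computed in \cite{GS22} through a weak-coupling limit followed by a strong-scattering limit. We keep the medium and the mirror fixed, and obtain the whole limit law of the refocused wave as the distance grows. For a mirror of radius $r_0$ with elements of radius $\rho_0$,
\[
{\rm SNR}\longrightarrow (r_0/\rho_0)^d\,|\gamma(\Omega)|^2 ,
\]
where $\Omega$ is the rescaled frequency shift between recording and reemission and $\gamma$ is explicit.

\medskip
We assume that the covariance of the medium is a Schwartz function, which is more than is required in \cite{BN1,BN2,GS22}. Those papers estimate moments in a Fourier $L^1$ norm, in which the elementary bound on the evolution grows exponentially with $z$. We use instead a norm in which the evolution is a contraction. We show that the Gaussian approximation is accurate in this norm once the wave has spread, and then iterate over dyadic distances.

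Sections \ref{s:model} and \ref{s:tr} describe the model and the time-reversal experiment. Section \ref{s:mom} contains the moment analysis. It is applied to the speckle pattern in Section \ref{s:speckle} and to time reversal in Section \ref{s:stab}. A smoothing estimate is proved in Appendix \ref{app}.

\section{Paraxial Waves in a Random Medium}\label{s:model}

For $x\in\R^d$, $d\ge1$, and $0<\eps\le1$ we consider the Stratonovich equation
\begin{equation}\label{IS}
du=\frac{i}{2\eps\ka}\Delta u\,dz+i\ka\,u\circ dB(z,x),\qquad u(0)=\varphi ,
\end{equation}
where $B$ is a real Brownian field with covariance $\min(z,z')C(x-x')$; see \cite{GS09} for its derivation. A fixed medium corresponds to $\eps=1$. With $\ka=\omega/c_o$ this is the model of \cite{GS22}, whose covariance is $4C$. General $\eps$ results from multiplying the covariance by $\eps$ and observing at distance $z/\eps$.

\emph{Throughout the paper $C$ is a nonzero Schwartz function.} Thus $C(x)=\int e^{ik\cdot x}\nu(dk)$, where $\nu$ has an even, nonnegative Schwartz density, and $\Sigma=\int kk^T\nu(dk)$ is positive definite.

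We write $U_\ka(z)\varphi$ for the solution and $S_\ka(z)=e^{iz\Delta/(2\eps\ka)}$ for free propagation. For $\varphi\in L^2$ the solution is unique, is linear in $\varphi$, has the Markov property and preserves the $L^2$ norm almost surely \cite{DP}. We also use the algebra $\cW$ of functions $\int e^{ip\cdot x}\mu(dp)$, normed by the total variation of $\mu$. For $\varphi\in\cW$ the solution is defined pointwise by iterating the It\^o form of \eqref{IS}. The $n$th term has mean square at most $\|\varphi\|_\cW^2(\ka^2C(0)z)^n/n!$, so by hypercontractivity the series converges in every $L^p(\PP)$, $p<\infty$.

Since $\overline{U_\ka\varphi}=U_{-\ka}\bar\varphi$, we account for complex conjugates by allowing negative wavenumbers. All wavenumbers lie in a fixed compact subset of $\R\setminus\{0\}$. The constants in $\lesssim$ and $O(\cdot)$, and the constants $c>0$, may depend on this set, on $d$, $C$, $N$, and on the exponents in the statement. They do not depend on $\eps$ or $z$. We write $(f,g)=\int fg$, without conjugation, $\jb x=(1+|x|^2)^{1/2}$, and
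\[
\sigma(z)=\eps^{d/2}z^{-d},\qquad \eps_d=\eps^{\min(1,d/2)} .
\]

\section{The Time-Reversal Experiment}\label{s:tr}

We use the setting of \cite{GS22}, with $\eps=1$. A point source on the axis emits at wavenumber $\tilde\ka$. A mirror at distance $L$ records the field and reemits its conjugate at wavenumber $\ka$. The mirror is described, for $r_0>\rho_0$, by the kernel
\[
\exp\Big(-\frac{|x+x'|^2}{4r_0^2}-\frac{|x-x'|^2}{4\rho_0^2}\Big)=\sum_{n\in\mathbb N^d}\lambda_n\phi_n(x)\phi_n(x').
\]
The expansion is Mehler's formula: the $\phi_n$ are orthonormal dilated Hermite functions, and the $\lambda_n>0$ decay geometrically in $|n|$. Computing the trace and the $L^2$ norm of the kernel gives
\begin{equation}\label{elements}
\Big(\sum\lambda_n\Big)^2\Big/\sum\lambda_n^2=(r_0/\rho_0)^d .
\end{equation}
Up to a deterministic factor, the refocused field is
\begin{equation}\label{utr}
\hat u_{\rm tr}(x;\ka,\tilde\ka)=\sum_n\lambda_n\,[U_\ka(L)\phi_n](x)\,\overline{[U_{\tilde\ka}(L)\phi_n](0)} .
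\end{equation}
In the broadband experiment one takes $\tilde\ka=\ka$ and integrates against the spectrum of the pulse. The law of \eqref{utr} involves moments of all orders at several frequencies.

\section{The Moments of the Wave Field}\label{s:mom}

\subsection{The Gaussian Summation Rule}

Let $\pi$ range over the partitions of $\{1,\dots,N\}$ into singletons and pairs, and set
\[
\cD(X_1,\dots,X_N)=\E\prod_jX_j-\sum_\pi\prod_{\{j\}\in\pi}\E X_j\prod_{\{j,l\}\in\pi}\big(\E[X_jX_l]-\E X_j\,\E X_l\big).
\]
This multilinear expression vanishes for jointly Gaussian variables. We call $\pi$ a pairing if it has no singleton.

Fix $\ka_1,\dots,\ka_N$. By It\^o's formula, $P(z)\bigotimes_j\varphi_j=\E\bigotimes_jU_{\ka_j}(z)\varphi_j$ defines the semigroup generated by
\[
\cL=\sum_j\Big(\frac{i\Delta_j}{2\eps\ka_j}-\frac{\ka_j^2C(0)}2\Big)+\sum_{j<l}V_{jl},\qquad V_{jl}=-\ka_j\ka_lC(x_j-x_l).
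\]
Let $P_a$ and $\cL_a$ be the same objects for a subset $a$ of the indices. In particular $P_j(z)=e^{-\ka_j^2C(0)z/2}S_{\ka_j}(z)$. We write $S(z)$ for free propagation in all the variables present. Define
\[
Q_{j}=P_j,\quad Q_{jl}=P_{jl}-P_j\otimes P_l,\quad Q_\pi=\bigotimes_{a\in\pi}Q_a,\quad \cG=\sum_\pi Q_\pi,\quad \cE=P-\cG .
\]
For $X_j=(\psi_j,U_{\ka_j}(z)\varphi_j)$ we then have $\cD(X_1,\dots,X_N)=(\bigotimes\psi_j,\cE(z)\bigotimes\varphi_j)$.

A \emph{unit product} is a tensor product of unit vectors of $L^2(\R^d)$. Let $\cX$ be the projective tensor product of $N$ copies of $L^2(\R^d)$. It consists of the sums $\Phi=\sum c_n\Phi_n$ of unit products, with norm $\|\Phi\|=\inf\sum|c_n|$. For $N=2$ this is the trace norm. Norms without a subscript refer to $\cX$ and to operators or functionals on it. We also set
\[
\|A\|_*=\sup\{|(\Psi,A\Phi)|:\ \Psi,\Phi\text{ unit products}\},
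\]
so that $|(\Psi,A\Phi)|\le\|A\|_*\|\Psi\|\|\Phi\|$ for all $\Psi,\Phi\in\cX$.

Conservation of the $L^2$ norm makes $P(z)$ and $P_a(z)$ contractions. Hence $\|\cG(z)\|\lesssim1$ and, in operator norm,
\begin{equation}\label{pairings}
\cG(z)=\sum_{\text{pairings }\pi}\ \bigotimes_{a\in\pi}P_a(z)+O(e^{-cz}).
\end{equation}
These operators are symmetric for $(\cdot,\cdot)$, because their generators are. Multiplication by $f\in\cW(\R^{dN})$ has norm at most $\|f\|_\cW$ on $\cX$.

Since $\partial_zQ_{jl}=\cL_{jl}Q_{jl}+V_{jl}P_j\otimes P_l$, the residual $R=\cL\cG-\partial_z\cG$ is
\begin{equation}\label{R}
R(z)=\sum_\pi\ \sum_{\substack{\{a,a'\}\subset\pi\\ \text{not both singletons}}}\ \sum_{j\in a,\ l\in a'}V_{jl}\,Q_\pi(z),
\end{equation}
where $a\ne a'$. Duhamel's formula and $\cG(0)=I$ give
\begin{equation}\label{duh}
P(t)\cG(s)-\cG(s+t)=\int_s^{s+t}P(s+t-\tau)R(\tau)\,d\tau,\qquad \cE(z)=\int_0^zP(z-s)R(s)\,ds .
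\end{equation}

\subsection{The Second-order Moment}

Consider a pair $a$ with wavenumbers $\ka,\ka'$. We use a compound Poisson representation, as is done in \cite{GS22} for the limiting equation. Let $\Xi$ be the compound Poisson process with L\'evy measure $|\ka\ka'|\nu$, let $n_z$ count its jumps, and let $Y_z=\int_0^z\Xi_s\,ds$. Put $\theta=(1/\ka+1/\ka')/(2\eps)$ and
\[
m_z(d\xi,dy)=e^{-(|\ka|-|\ka'|)^2C(0)z/2}\,\E\Big[(-\operatorname{sgn}\ka\ka')^{n_z}e^{-i\theta\int_0^z|\Xi_s|^2ds};\ \Xi_z\in d\xi,\ Y_z\in dy\Big].
\]
In the Dyson series of $P_a$, each factor $V_{jl}$ gives opposite momentum kicks to the two variables. Evaluating the series on plane waves and superposing, we find that $\Gamma=P_a(z)(\varphi\otimes\varphi')$ is
\begin{equation}\label{pair}
\Gamma(x,x')=\int e^{i\xi\cdot(x-x')}f\Big(x-\frac y{\eps\ka}\Big)f'\Big(x'+\frac y{\eps\ka'}\Big)m_z(d\xi,dy),
\end{equation}
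with $f=S_\ka(z)\varphi$ and $f'=S_{\ka'}(z)\varphi'$. For $\ka'=-\ka$ this says that linear functionals of $U_\ka(z)$ have the same mean square as those of the random operator
\begin{equation}\label{kick}
\varphi\longmapsto e^{i\Xi_z\cdot x}\,[S_\ka(z)\varphi]\big(x-Y_z/(\eps\ka)\big).
\end{equation}
In particular $U_\ka(z)\varphi$ is almost surely a Schwartz function if $\varphi$ is.

\begin{proposition}\label{p:kernel}
Let $M\in\mathbb N$, $z\ge1$ and $\zeta=(\xi/z^{1/2},y/z^{3/2})$. Then $m_z=h(\zeta)\,d\zeta+m_z\sing$, where
\[
|\partial^\alpha h(\zeta)|\lesssim\jb{\theta z^2}^{-M}\jb\zeta^{-M}\quad(|\alpha|\le M),\qquad \int\jb\zeta^M\,d|m_z\sing|\lesssim e^{-cz}.
\]
\end{proposition}

The proof is in Appendix \ref{app}. With $M$ large, we split $\Gamma=\Gamma\reg+\Gamma\sing$ accordingly.

To localize the interaction, write $C=g*\tilde g$. Here $g$ is the multiple of $(1-\Delta)^{d+1}C$ with $\|g\|_2=1$, and $\tilde g$ is a multiple of the kernel of $(1-\Delta)^{-d-1}$. Both are real and even, and $g$ is Schwartz. Both functions and their gradients remain in $\cW$ after multiplication by any polynomial. With $g_r=g(\cdot-r)$ we have
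\begin{equation}\label{factor}
C(x-x')=\int g_r(x)\tilde g_r(x')\,dr .
\end{equation}
We also set $[g]_r(x,x')=\ka g_r(x)+\ka'g_r(x')$ and $w_r(x)=\jb{x-r}^{-2d}$, with $w=w_0$. If $g_r$ acts on one variable of a tensor $\Phi$, Minkowski's inequality gives
\begin{equation}\label{mink}
\int\|g_r\Phi\|^2dr\le\|g\|_2^2\,\|\Phi\|^2 ,
\end{equation}
and likewise for $\tilde g$.

\begin{proposition}\label{p:pair}
Let $z\ge1$ and $\|\varphi\|_2=\|\varphi'\|_2=1$. Then $\|\Gamma\sing\|\lesssim e^{-cz}$ and
\begin{align}
|(v\otimes v',\Gamma\reg)|&\lesssim\sigma(z)^2\|v\|_2\|v'\|_2,\label{e1}\\
|(v\otimes v',[g]_r\Gamma\reg)|&\lesssim z^{-1/2}\sigma(z)^2\|w_rv\|_2\|w_rv'\|_2,\label{e2}\\
\int\|[g]_r\Gamma\reg\|^2dr&\lesssim z^{-3d/2-1},\label{e3}\\
\int\|w_r(x)S(t)\Gamma\reg\|^2dr&\lesssim\eps^dz^{-3d/2}\qquad(0\le t\le1).\label{e4}
\end{align}
The same bounds hold with $\tilde g$ in place of $g$.
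\end{proposition}

\begin{proof}
The bound on $\Gamma\sing$ is clear from \eqref{pair}. Let $f_y,f'_y$ be the translates in \eqref{pair} and let $q=x-x'$. Then
\begin{equation}\label{K}
\Gamma\reg=\int K_y(q)f_y(x)f_y'(x')\,dy,\qquad K_y(q)=z^{-3d/2}\int e^{i\sqrt z\,\xi\cdot q}h(\xi,y/z^{3/2})\,d\xi .
\end{equation}
Put $p(y)=z^{-3d/2}\jb{y/z^{3/2}}^{-d-1}$. For $|\alpha|\le4d+1$, Proposition \ref{p:kernel} gives
\begin{equation}\label{Kb}
\|q^\alpha K_y\|_\cW+\sup_q\,\jb{\sqrt z\,q}^{d+1}|q^\alpha K_y(q)|\lesssim\jb{\theta z^2}^{-1}z^{-|\alpha|/2}p(y).
\end{equation}
By the Cauchy--Schwarz inequality in $y$,
\begin{equation}\label{Gb}
|q^\alpha\Gamma\reg(x,x')|\lesssim\jb{\theta z^2}^{-1}z^{-|\alpha|/2}\,\eps^dz^{-3d/2}\jb{\sqrt z\,q}^{-d-1}.
\end{equation}
Schur's test gives \eqref{e1}.

Next, $[g]_0=(\ka+\ka')g(x)-\ka'\int_0^1q\cdot\nabla g(x-sq)\,ds$, and $1/(w(x)w(x'))$ is a polynomial in $(x-sq,q)$ with coefficients bounded for $s\in[0,1]$. Therefore
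\begin{equation}\label{exp}
\frac{g_r(x)}{w_r(x)w_r(x')}=\sum_\alpha q^\alpha A_\alpha,\qquad
\frac{[g]_r(x,x')}{w_r(x)w_r(x')}=(\ka+\ka')\sum_\alpha q^\alpha A_\alpha+\sum_{\alpha\ne0}q^\alpha A_\alpha',
\end{equation}
where $|\alpha|\le4d+1$ and $A_\alpha,A'_\alpha$ are bounded in $\cW(\R^{2d})$ uniformly in $r$. Moreover $|\ka+\ka'|\lesssim|\theta|\le z^{-2}\jb{\theta z^2}$. So \eqref{Gb} and Schur's test give \eqref{e2}.

From \eqref{Kb} and \eqref{exp} we also obtain
\[
\|g_r(x)\Gamma\reg\|+z^{1/2}\|[g]_r\Gamma\reg\|\lesssim\int p(y)\|w_rf_y\|_2\|w_rf'_y\|_2\,dy\le\sqrt{n(r)n'(r)},
\]
where $n(r)=\int p(y)\|w_rf_y\|_2^2dy$ and $n'$ is defined in the same way from $f'$. We have $\int n'\lesssim1$ and $\sup n\lesssim\eps^d\sup p=\eps^dz^{-3d/2}$. This proves \eqref{e3}, and \eqref{e4} for $t=0$ with $g_r$ in place of $w_r$. Since $\int g_{r'}^2dr'=1$, we have $\|w_r\Gamma\reg\|\lesssim\int w(r-r')\|g_{r'}\Gamma\reg\|dr'$, and Young's inequality restores $w_r$.

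Finally, $S(t)\Gamma\reg$ has the form \eqref{K}, with $f,f'$ freely propagated and $h$ replaced by $e^{-i\theta tz|\xi|^2}h(\xi,y-t\xi/z)$. This function satisfies the bound of Proposition \ref{p:kernel} with $M/2$ in place of $M$, so the same proof applies for $0\le t\le1$.
\end{proof}

\subsection{The Fourth-order Moment at One Frequency}

Formula \eqref{pair} shows that the mean intensity spreads. We also need to know that each realization spreads. For a unit vector $u$, let $A_\tau(u)$ be the operator on $L^2(\R^d)$ with kernel
\[
A(r,r')=\|g_rS_\ka(\tau)g_{r'}u\|_2 .
\]
Note that $A^2$ is a probability density on $\R^{2d}$.

\begin{proposition}\label{p:spread}
Let $\|\varphi\|_2=1$ and $u(z)=U_\ka(z)\varphi$. Then
\begin{equation}\label{stri}
\int_0^1\!\!\int\E\|w_ru(z)\|_2^4\,dr\,dz\lesssim\int_0^1\!\!\int\|w_rS_\ka(z)\varphi\|_2^4\,dr\,dz\lesssim\eps_d .
\end{equation}
Moreover, for each $\tau_0$, uniformly in $0\le\tau\le\tau_0$, $\eps$, $\ka$ and $\varphi$,
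\begin{equation}\label{Aop}
\lim_{Z\to\infty}\frac1Z\int_0^Z\E\|A_\tau(u(z))\|_{\rm op}\,dz=0 .
\end{equation}
\end{proposition}

\begin{proof}
By continuity we may assume that $\varphi$ is Schwartz.

\emph{Step 1: a Markov process.} Let $W_u(x,p)$ be the Wigner function of a unit vector $u$, normalized to have integral one. Set
\[
\chi_u(\eta,y)=\int u(x+y/2)\overline{u(x-y/2)}e^{-i\eta\cdot x}dx,\qquad F_u=(2\pi)^{-d}|\chi_u|^2 .
\]
By Moyal's identity \cite{Fol}, $F_u$ is a probability density and
\begin{equation}\label{moyal}
F_u(\eta,y)=\iint W_u(x,p)W_u(x-y,p-\eta)\,dx\,dp\le(2\pi)^{-d}.
\end{equation}
By It\^o's formula, $\chi_{u(z)}$ is transported in $y$ with velocity $\eta/(\eps\ka)$ and damped at rate $\ka^2(C(0)-C(y))$. Its martingale part has bracket $2\ka^2\int(1-\cos k\cdot y)|\chi_u(\eta-k,y)|^2\nu(dk)\,dz$. Hence $F(z)=\E F_{u(z)}$ solves
\begin{equation}\label{F}
\partial_zF+\frac{\eta}{\eps\ka}\cdot\nabla_yF=2\ka^2\int(1-\cos k\cdot y)\big[F(\eta-k,y)-F(\eta,y)\big]\nu(dk).
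\end{equation}
This is a partial Fourier transform of the classical fourth-moment equation. It is also the forward equation of a Markov process $(\eta_z,y_z)$ with bounded jump rates, so $F(z)$ is the density of that process. The position $\tilde y=\eps\ka y$ has velocity $\eta$, and $\eta$ is a martingale because its jumps are symmetric.

\emph{Step 2: proof of \eqref{stri}.} Drop the loss term in \eqref{F} and bound the gain rate by $4\ka^2\nu$. The Dyson series then shows that, for $z\le1$, $F(z)$ is dominated by a superposition of translates of $F_f$ with bounded total weight, where $f=S_\ka(z)\varphi$. The $y$-marginal of $F_u$ is the autocorrelation of $|u|^2$, so
\[
\int\|w_ru\|_2^4dr=\big\|w^2*|u|^2\big\|_2^2=\iint(w^2*w^2)(y)F_u(\eta,y)\,d\eta\,dy .
\]
By Cauchy--Schwarz, translating $F_u$ cannot increase the last integral. This gives the first inequality.

For the second, $\|w^2*|f|^2\|_2^2\lesssim\|f\|_q^4$ if $2\le q\le4$. The Strichartz estimate \cite{KT} gives $\int\|S_\ka(z)\varphi\|_q^pdz\lesssim\eps$ when $2/p+d/q=d/2$ and $2<p<\infty$. For $d\ge2$ take $p=4$ and $q=2d/(d-1)$. For $d=1$ take $p=8$, $q=4$, and apply Cauchy--Schwarz on $[0,1]$.

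\emph{Step 3: escape.} Let $\E_Z$ and $\PP_Z$ refer to the process at a time uniformly distributed in $[0,Z]$. We show by a Morawetz-type argument that, uniformly in the parameters,
\begin{equation}\label{escape}
\PP_Z\big(|\tilde y|\le K\jb\eta\big)\to0\quad\text{as }Z\to\infty,\qquad\text{for every }K .
\end{equation}
Let $\mathcal A$ be the generator. We have $\jb{\eta+k}+\jb{\eta-k}-2\jb\eta\gtrsim|k|^2\jb k^{-3}\jb\eta^{-3}$. Since $\nu$ has a density, it follows that $\mathcal A\jb\eta\gtrsim\min(1,|y|^2)\jb\eta^{-3}$. As $\E|\eta_Z-\eta_0|\lesssim Z^{1/2}$, Dynkin's formula gives
\[
\E_Z\big[\min(1,|y|^2)\jb\eta^{-3}\big]\lesssim Z^{-1/2}.
\]
With the density bound in \eqref{moyal}, we get $\PP_Z(|\eta|\le K)\lesssim(Ks)^d+\jb K^3s^{-2}Z^{-1/2}$ for every $s\in(0,1)$. Thus $\E_Z\jb\eta^{-2}\to0$.

Now put $\varrho=(1+|\eta|^2+|\tilde y|^2)^{1/2}$ and $\Theta=(\eta/\jb\eta)\cdot(\tilde y/\varrho)$. Then $|\Theta|\le1$ and $|\nabla_\eta^2\Theta|\lesssim\jb\eta^{-2}$. By the symmetry of the jumps, the jump part of $\mathcal A\Theta$ is $O(\jb\eta^{-2})$. The transport part is
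\[
\eta\cdot\nabla_{\tilde y}\Theta=\frac{|\eta|^2\varrho^2-(\tilde y\cdot\eta)^2}{\jb\eta\varrho^3}\ge\frac{\jb\eta^3}{\varrho^3}-\jb\eta^{-2}.
\]
Dynkin's formula gives $\E_Z(\jb\eta/\varrho)^3\lesssim Z^{-1}+\E_Z\jb\eta^{-2}\to0$, which proves \eqref{escape}.

\emph{Step 4: proof of \eqref{Aop}.} Fix $u$. Let $(r_1,r_1')$ and $(r_2,r_2')$ be independent with density $A^2$, and let $\mathcal B$ be the event $(r_1-r_2)\cdot(r_1'-r_2')\le0$. Then
\begin{equation}\label{swap}
\|A\|_{\rm op}^4\le\tr(A^TA)^2=\int A(r_1,r_1')A(r_2,r_2')A(r_1,r_2')A(r_2,r_1')\le2\,\PP(\mathcal B\,|\,u)^{1/2}.
\end{equation}
Indeed, exchanging $r_1'$ and $r_2'$ preserves the integrand and maps the complement of $\mathcal B$ into $\mathcal B$, and on $\mathcal B$ we use Cauchy--Schwarz.

Multiplication of functions convolves their Wigner functions in $p$, and free propagation shears them. So, with $t=\tau/(\eps\ka)$,
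\[
A(r,r')^2=\iiint W_u(x,p)W_g(x-r',k)\,g\big(x+t(p+k)-r\big)^2dx\,dp\,dk .
\]
Taking the autocorrelation of this density and using \eqref{moyal}, we find
\[
(r_1'-r_2',\ r_1-r_2)\overset{\rm law}=\big(y-y_1,\ y+t(\eta+\eta_1)-y_2\big),
\]
where $(\eta,y)$, $(\eta_1,y_1)$ and $y_2$ are independent, with densities $F_u$, $F_g$ and $g^2*g^2$. On $\mathcal B$ the first vector is no longer than the difference of the two. Hence
\[
|\tilde y|\le\tau_0(|\eta|+|\eta_1|)+|\ka|(2|y_1|+|y_2|)\qquad\text{on }\mathcal B .
\]
The laws of $\eta_1,y_1,y_2$ are fixed. Taking $u=u(z)$, we conclude from \eqref{escape} that the average of $\PP(\mathcal B)$ over $z\in[0,Z]$ tends to zero. Now apply \eqref{swap} and Jensen's inequality.
\end{proof}

\subsection{The Residual}

As in Cook's method in scattering theory, we first show that the residual is integrable. Its integral need not be small, but it becomes small after a preliminary propagation through the medium.

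\begin{proposition}\label{p:res}
We have $\|R(z)\|\lesssim\jb z^{-3d/2-1}$. There is a bounded function $\delta$, independent of $\eps$ and the $\ka_j$, such that $\delta(Z)\to0$ as $Z\to\infty$ and
\begin{equation}\label{small}
\frac1Z\int_0^Z\sup_{s\ge0}\|\cE(s)P(T)\Phi\|\,dT\le\delta(Z)\|\Phi\|,\qquad\Phi\in\cX .
\end{equation}
\end{proposition}

\begin{proof}
It suffices to consider unit products $\Phi=\bigotimes\varphi_j$. The operator $R(z)$ is uniformly bounded. For $z\ge1$, up to $O(e^{-cz})$, we may keep only pairings in \eqref{R} and replace each factor by its $\Gamma\reg$. For two pairs, \eqref{factor} gives
\[
\sum_{j\in a,\,l\in a'}V_{jl}=-\int[g]_r\otimes[\tilde g]_r\,dr .
\]
The first claim follows from \eqref{e3} and Cauchy--Schwarz.

By \eqref{duh}, the supremum in \eqref{small} is at most $\int_0^\infty\|R(s)P(T)\Phi\|ds$. In view of the first claim, we need only show that the $T$-average of the integrand tends to zero uniformly for bounded $s$. Let $u_j(T)=U_{\ka_j}(T)\varphi_j$. In each term of \eqref{R} we may suppose that $j$ belongs to a pair $a=\{j,j'\}$. By \eqref{factor} and \eqref{mink}, the contribution of this term is bounded by a constant times
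\begin{equation}\label{term}
\E\Big(\int\big\|g_r(x_j)Q_a(s)\big(u_j(T)\otimes u_{j'}(T)\big)\big\|^2dr\Big)^{1/2}.
\end{equation}
We have $Q_a(s)=\int_0^s(P_j\otimes P_{j'})(\tau)V_{jj'}P_a(s-\tau)\,d\tau$. Also, $P_a(s-\tau)(u_j(T)\otimes u_{j'}(T))$ is the conditional expectation of $u_j\otimes u_{j'}$ at distance $T+s-\tau$, given the medium up to $T$. For unit vectors $u,u'$, a second use of \eqref{factor} gives
\[
\big\|g_r(x_j)(P_j\otimes P_{j'})(\tau)V_{jj'}(u\otimes u')\big\|\lesssim\int\|g_rS_{\ka_j}(\tau)g_{r'}u\|_2\,\|\tilde g_{r'}u'\|_2\,dr' .
\]
The $L^2(dr)$ norm of the right side is at most $\|\tilde g\|_2\|A_\tau(u)\|_{\rm op}$. By convexity, \eqref{term} is therefore $\lesssim\int_0^s\E\|A_\tau(u_j(T+s-\tau))\|_{\rm op}d\tau$, and \eqref{Aop} completes the proof.
\end{proof}

We shall use \eqref{small} through the following iteration. Suppose that $0\le b(z)\le b_0$ for all $z>0$, and that for $z\ge4$
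\[
b(z)\le\delta(z/4)\,b(z/2)+\phi(z),
\]
where $\phi$ is a finite sum of terms $c_iz^{-\alpha_i}$ with $c_i\ge0$ and $0\le\alpha_i\le M$. Then
\begin{equation}\label{iter}
b(z)\le2\phi(z)+b_0(z_0/z)^M ,
\end{equation}
where $z_0\ge4$ is chosen so that $\delta(z/4)\le2^{-M-1}$ for $z\ge z_0$. Indeed, \eqref{iter} is trivial for $z\le z_0$, and for $z>z_0$ it follows from its validity at $z/2$.

\begin{proposition}\label{p:trans}
For every unit vector $\varphi$,
\[
\int_0^\infty\!\!\int\E\|w_rU_\ka(z)\varphi\|_2^4\,dr\,dz\lesssim\eps_d .
\]
\end{proposition}

\begin{proof}
Take $N=4$ with wavenumbers $(\ka,-\ka,\ka,-\ka)$, and define a functional on $\cX$ by
\[
\ell(\Phi)=\int_0^1\!\!\iiint w_r(x)^2w_r(x')^2\,[S(t)\Phi](x,x,x',x')\,dx\,dx'\,dr\,dt .
\]
H\"older's inequality and \eqref{stri} give $\|\ell\|\lesssim\eps_d$. For any pairing,
\[
|\ell(\Gamma\otimes\Gamma')|\le\int_0^1\!\!\int\|w_rS(t)\Gamma\|\,\|w_rS(t)\Gamma'\|\,dr\,dt .
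\]
So \eqref{pairings} and \eqref{e4} give $\|\ell\cG(z)\|\lesssim\eps^dz^{-3d/2}+\eps_de^{-cz}$ for $z\ge1$.

Let $z\ge4$, $0\le T\le z/4$ and $s=z/2-T$. Then
\[
\ell P(z)=\ell P(z/2)\,\cE(s)P(T)+\ell P(z/2)\cG(s)P(T).
\]
By \eqref{duh} and Proposition \ref{p:res}, $P(z/2)\cG(s)=\cG(z/2+s)+O(z^{-3d/2})$. Hence the last term has norm $\lesssim\eps_dz^{-3d/2}$. Apply the identity to a fixed $\Phi$, average over $T$ and use \eqref{small}. For $b(z)=\|\ell P(z)\|$ we get
\[
b(z)\le\delta(z/4)b(z/2)+O(\eps_dz^{-3d/2}).
\]
Since $b\lesssim\eps_d$, \eqref{iter} gives $b(z)\lesssim\eps_d\jb z^{-3d/2}$. By the Markov property and the first inequality in \eqref{stri}, the integral over $[n,n+1]$ in the statement is $\lesssim\ell P(n)(\varphi\otimes\bar\varphi\otimes\varphi\otimes\bar\varphi)\le b(n)$. Sum over $n$.
\end{proof}

\subsection{Moments of All Orders at Long Distance}

We can now prove the main result. By \eqref{e1}, $\sigma(z)^N$ is the scale of the terms in the summation rule, so the factor in front of it measures the relative error.

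\begin{proposition}[Main result]\label{p:main}
Let $N,M\ge1$. For all $0<\eps\le1$, all $z\ge1$ and all unit vectors $\varphi_j,\psi_j\in L^2(\R^d)$, the variables $X_j=(\psi_j,U_{\ka_j}(z)\varphi_j)$ satisfy
\begin{equation}\label{main}
|\cD(X_1,\dots,X_N)|\le\|\cE(z)\|_*\lesssim\frac{\eps_d}{z}\,\sigma(z)^N+z^{-M}.
\end{equation}
Consequently $\|X_j\|_{L^p(\PP)}\lesssim\sigma(z)+z^{-M}$ for every $p<\infty$.
\end{proposition}

\begin{proof}
For $s\ge1$ write $\rho(s)=\eps_ds^{-1}\sigma(s)^N+e^{-cs}$ and $\hat\sigma^2=\sigma(s)^2+e^{-cs}$, with $c$ small enough at each occurrence.

\emph{Step 1.} We show that, for $t,t'\ge0$,
\begin{equation}\label{sand}
\|P(t)\cG(s)P(t')-\cG(t+s+t')\|_*\lesssim\rho(s).
\end{equation}
Let $u_j=U_{\ka_j}(t')\varphi_j$. Let $v_j(\tau)$ be the solution with wavenumber $\ka_j$ and source $\psi_j$ in an independent copy of the medium, the same copy for all $j$. By symmetry of $P(t)$ and \eqref{pairings},
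\[
\Big(\bigotimes\psi_j,P(t)\cG(s)P(t')\bigotimes\varphi_j\Big)=\sum_{\text{pairings }\pi}\E\prod_{a\in\pi}Z_a+O(e^{-cs}),
\]
where $Z_a=(v_j(t)\otimes v_l(t),P_a(s)(u_j\otimes u_l))$ for $a=\{j,l\}$. If each $Z_a$ is replaced by its mean, the semigroup property gives the matrix element of $\cG(t+s+t')$, up to $O(e^{-cs})$. This settles the cases $N=2$ and $N$ odd.

Otherwise, $|Z_a|\lesssim\hat\sigma^2$ almost surely by \eqref{e1}. Expanding the product about the means, the linear terms have expectation zero. So the replacement costs $O(\hat\sigma^{N-4}\max_a\Var Z_a)$.

We estimate the variance with a martingale, in the spirit of self-averaging results such as \cite{BPR}. Condition on the $u_j$ and put $\Gamma_\tau=P_a(s+t-\tau)(u_j\otimes u_l)$. Then $(v_j(\tau)\otimes v_l(\tau),\Gamma_\tau)$, $0\le\tau\le t$, is a martingale ending at $Z_a$. By It\^o's formula and \eqref{factor}, its bracket has derivative
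\[
\int(v_j\otimes v_l,[g]_r\Gamma_\tau)\,\overline{(v_j\otimes v_l,[\tilde g]_r\Gamma_\tau)}\,dr
\lesssim\frac{\sigma(s)^4}s\int\|w_rv_j\|_2^2\|w_rv_l\|_2^2\,dr+e^{-c(s+t-\tau)}.
\]
Here we used \eqref{e2} for the regular part of $\Gamma_\tau$ and \eqref{mink} for the singular part. Proposition \ref{p:trans} gives
\[
\Var(Z_a\,|\,u)\lesssim\eps_d\sigma(s)^4/s+e^{-cs}.
\]
The same holds for $\Var(Z_a\,|\,v)$, since $P_a$ is symmetric. As $u$ and $v$ are independent, the Efron--Stein inequality gives $\Var Z_a\le\E\Var(Z_a\,|\,u)+\E\Var(Z_a\,|\,v)$. This proves \eqref{sand}.

\emph{Step 2.} We show that, for $t\ge s$,
\begin{equation}\label{GG}
\|\cG(t)\cG(s)-\cG(t+s)\|_*\lesssim\rho(s).
\end{equation}
By \eqref{pairings}, $(\cG(t)\Psi,\cG(s)\Phi)$ is a sum over two pairings $\pi,\pi'$, up to $O(e^{-cs})$. The terms with $\pi=\pi'$ reproduce $\cG(t+s)$ with the same accuracy.

In general the union of $\pi$ and $\pi'$ splits into cycles. A cycle through $2m$ indices contributes the trace of a product of $2m$ operators. Each has trace norm at most one and, by \eqref{e1}, operator norm $\lesssim\hat\sigma^2$. The trace is thus $\lesssim\hat\sigma^{2m}\hat\sigma^{2m-2}$. If $\pi\ne\pi'$, some cycle has $m\ge2$, so the whole term is $O(\hat\sigma^{N+2})$. Since $\sigma(s)^2\le\eps_d/s$, this proves \eqref{GG}.

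\emph{Step 3.} Let $z\ge4$, $0\le T\le z/4$ and $s=z/2-T$. Then
\[
\cE(z/2)\cE(s)P(T)=P(z)-\cG(z/2)P(z/2)-P(z/2)\cG(s)P(T)+\cG(z/2)\cG(s)P(T).
\]
By \eqref{sand} and \eqref{GG}, each of the last three products is within $O(\rho(z/4))$ of $\cG(z)$ in the norm $\|\cdot\|_*$. Hence, for unit products $\Psi,\Phi$,
\[
|(\Psi,\cE(z)\Phi)|\le\|\cE(z/2)\|_*\,\|\cE(s)P(T)\Phi\|+O(\rho(z/4)).
\]
Averaging over $T$ and using \eqref{small}, we obtain
\[
\|\cE(z)\|_*\le\delta(z/4)\|\cE(z/2)\|_*+O(\rho(z/4)).
\]
Since $\|\cE\|_*\lesssim1$, \eqref{iter} gives \eqref{main} for all large $M$, hence for all $M$. The last assertion follows by applying \eqref{main} and \eqref{e1} to the even moments $\E|X_j|^{2n}$.
\end{proof}

The next result shows that the power of $z$ in \eqref{main} is optimal in every dimension, and that the power of $\eps$ is optimal for $d\ge2$.

\begin{proposition}\label{p:sharp}
Let $N=4$, with wavenumbers $(\ka,-\ka,\ka,-\ka)$. There is $c>0$ such that, for every $\eps\in(0,1]$,
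\[
\liminf_{z\to\infty}\ z\,\sigma(z)^{-4}\|\cE(z)\|_*\ge c\,\eps .
\]
\end{proposition}

\begin{proof}
Let $u(z)=U_\ka(z)\varphi$ with $\varphi=\pi^{-d/4}e^{-|x|^2/2}$. Let $b$ be a translate of $e^{-|x|^2-|p|^2}$, and set
\[
I_z=\iint b\big(\eps\ka x/z^{3/2},p/z^{1/2}\big)W_{u(z)}(x,p)\,dx\,dp .
\]
For large $z$, Mehler's formula \cite{Fol} gives $I_z=\sum\mu_n|X_n|^2$. Here the $X_n$ are the coefficients of $u(z)$ in an orthonormal basis, $0\le\mu_n\le1$, and $\sum\mu_n=|2\ka|^{-d}\sigma(z)^{-2}$. Therefore
\[
\Var I_z\lesssim\sigma(z)^{-4}\big(\|\cE(z)\|_*+e^{-cz}\big)+\sum_{n,m}\big(|\E X_n\bar X_m|^2+|\E X_nX_m|^2\big).
\]
The last sum consists of the squared Hilbert--Schmidt norms of two second-order moments. It is $\lesssim\sigma(z)^2+e^{-cz}=o(1/z)$ by \eqref{e1}. So it suffices to prove $\liminf z\Var I_z\ge c\eps$.

By \eqref{kick}, the conditional expectation of $I_z$ given $u(1)$ is
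\[
J_z=\iint b_z\Big(\frac{\eps\ka x+(z-1)p}{z^{3/2}},\frac p{z^{1/2}}\Big)W_{u(1)}\,dx\,dp,\qquad b_z=\E\, b\Big(\cdot+\Big(\frac{Y_{z-1}}{z^{3/2}},\frac{\Xi_{z-1}}{z^{1/2}}\Big)\Big).
\]
The $b_z$ have uniformly bounded derivatives. By Donsker's theorem they converge, with their gradients, to a Gaussian function $b_\infty$ independent of $\eps$. Choose the centre of $b$ so that $v=(\nabla_x+\nabla_p)b_\infty(0)\ne0$. Since $u(1)$ is Schwartz, Taylor's formula gives $\sqrt z\,(J_z-b_z(0))\to v\cdot\bar p(1)$ almost surely, where $\bar p(s)=\iint p\,W_{u(s)}$.

The mean momentum satisfies $d\bar p=\ka\int|u|^2\,\nabla dB\,dx$. Fatou's lemma, applied to the difference of two independent copies, yields
\[
\liminf_{z\to\infty}z\Var I_z\ge\Var(v\cdot\bar p(1))=\ka^2(2\pi)^d\int_0^1\!\!\int(v\cdot k)^2F(s,k,0)\,\nu(dk)\,ds .
\]
Keeping only the paths without jumps in \eqref{F}, we get $F(s,k,0)\gtrsim\exp\big(-\frac12|k|^2(1+s^2/(\eps\ka)^2)\big)$ for $s\le1$. The integral over $0\le s\le\eps$ is therefore at least $c\eps$.
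\end{proof}

\subsection{The Scintillation Regime at All Distances}

We now turn to pointwise values of the field. The norm of $\cW$ is the Fourier $L^1$ norm used in \cite{GS22}, up to a constant. The Gaussian initial data of that paper have norm one, whatever the sizes of the mirror and of its elements. We first refine the averaging argument of \cite{BN1,GS16}.

\begin{proposition}\label{p:wiener}
Let $0<\alpha<1$. For $0\le z\le\eps^{-\alpha}$ we have $\|\cE(z)\|_{\cW\to\cW}\lesssim\eps^\alpha(1+z)$.
\end{proposition}

\begin{proof}
Let $\mathcal M(z)=\sup_{s\le z}\|P(s)\|_{\cW\to\cW}$, which is at most $e^{O(z)}$ by the Dyson series. By \eqref{pair}, $\cG$ is uniformly bounded on $\cW$. By superposition it suffices to apply \eqref{duh} to a plane wave $e_{\mathbf p}=e^{i\mathbf p\cdot\mathbf x}$. Consider a term $V_{jl}Q_\pi$ of \eqref{R}, with $j$ in a pair $a$ and $l\notin a$. Write
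\[
Q_\pi(s)e_{\mathbf p}=S(s)\int\mu_s(\boldsymbol\xi)\,e_{\mathbf q}\,d\boldsymbol\xi .
\]
Here $\boldsymbol\xi$ has one component in $\R^d$ for each pair of $\pi$. The vector $\mathbf q$ is obtained from $\mathbf p$ by adding that component to one momentum of the pair and subtracting it from the other, with $q_j=p_j+\xi_a$.

The amplitude $\mu_s$ is a product over the blocks. By \eqref{pair}, the factor of a pair is dominated by the density of $\Xi_s$ on $\{n_s\ge1\}$. By the equation for $Q_{jl}$, on any interval of length at most one this factor and its $s$-derivative are dominated by the convolution of $\nu$ with a measure of bounded mass.

For each Fourier mode $k$ of $C$,
\[
e^{ik\cdot(x_j-x_l)}S(s)e_{\mathbf q}=e^{is\varpi/\eps}S(s)e_{\mathbf q'},\qquad\varpi=k\cdot\xi_a/\ka_j+(\text{terms independent of }\xi_a),
\]
where $\mathbf q'$ denotes the shifted momenta. The function $s\mapsto P(z-s)S(s)e_{\mathbf q'}$ and its derivative are $O(\mathcal M(z))$ in $\cW$. Integration by parts on an interval of length at most one therefore gains a factor $\min(1,\eps/|\varpi|)\le(\eps/|\varpi|)^\alpha$. Now
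\[
\sup_{t\in\R}\int|k\cdot\xi+t|^{-\alpha}\nu(d\xi)\lesssim|k|^{-\alpha},\qquad\int|k|^{-\alpha}\nu(dk)<\infty .
\]
Summing over the intervals gives $\|\cE(z)\|_{\cW\to\cW}\lesssim\eps^\alpha(1+z)\mathcal M(z)$.

Since $P=\cG+\cE$, it follows that $\mathcal M(z)\lesssim1$ as long as $\eps^\alpha(1+z)\le c$. Also $\mathcal M(1)\lesssim1$. The semigroup property then gives $\mathcal M(\eps^{-\alpha})\lesssim1$, which completes the proof.
\end{proof}

The same integration by parts applies to $Q_{jl}(z)=\int_0^zP_{jl}(z-s)V_{jl}(P_j\otimes P_l)(s)\,ds$ when $\ka_j\ka_l>0$. The phase is then a nondegenerate quadratic function of $k$, so $\int\min(1,\eps/|\varpi|)\nu(dk)\lesssim\eps^{1/2}$. These covariances are thus $O(\eps^{1/2})$ in $\cW$, uniformly in $z$. Dropping them gives the circular form of the rule found in \cite{GS22}.

\begin{proposition}\label{p:point}
Let $0<\alpha<\min(1,d/2)$ and $0<\beta<1$. For all $0<\eps\le1$, all $z\ge0$ and all $\Phi\in\cW(\R^{dN})$,
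\[
\|\cE(z)\Phi\|_\infty\lesssim\eps^\alpha(1+z)^{-\beta}\|\Phi\|_\cW .
\]
\end{proposition}

\begin{proof}
Choose $\alpha_0>0$ with $\alpha+2\alpha_0<1$. For $z\le\eps^{-\alpha_0}$, use Proposition \ref{p:wiener} with exponent $\alpha+2\alpha_0$. From now on let $z\ge\eps^{-\alpha_0}$. The terms $z^{-M}$ in Proposition \ref{p:main} can then be absorbed in the others.

By superposition it suffices to bound $\cD$ for variables of the form $X=[U_\ka(z)e^{ip\cdot x}](x_0)$, uniformly in $p$ and $x_0$. Let $\chi\in C_c^\infty$ equal one near the origin. For $\Lambda\ge1$ set
\[
\varphi_\Lambda(x)=e^{ip\cdot x}\chi\Big(\frac{\eps(x-x_0)+zp/\ka}{\Lambda z^{3/2}}\Big),\qquad
X^\Lambda=\Big[\chi\Big(\frac{-i\nabla-p}{\Lambda\sqrt z}\Big)U_\ka(z)\varphi_\Lambda\Big](x_0).
\]
Then $X^\Lambda=(\psi_\Lambda,U_\ka(z)\varphi_\Lambda)$ with $\|\psi_\Lambda\|_2\|\varphi_\Lambda\|_2\lesssim\Lambda^d/\sigma(z)$. Proposition \ref{p:main} gives, for every $q<\infty$,
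\begin{equation}\label{cut}
\|X^\Lambda\|_{L^q(\PP)}\lesssim\Lambda^d,\qquad|\cD(X_1^\Lambda,\dots,X_N^\Lambda)|\lesssim\Lambda^{dN}\eps_d/z .
\end{equation}

By \eqref{kick}, $\E|X-X^\Lambda|^2=\E|1-\Upsilon(1/\Lambda)|^2$, where
\[
\Upsilon(t)=\int\hat\chi(\xi)\exp\Big(-\frac{it\,\xi\cdot Y_z}{\ka z^{3/2}}-\frac{i\eps t^2|\xi|^2}{2\ka z^2}\Big)\chi\Big(\frac{t\,\Xi_z}{\sqrt z}+\frac{\eps t^2\xi}{z^2}\Big)\frac{d\xi}{(2\pi)^d}.
\]
We have $\Upsilon(0)=1$. All derivatives of $\Upsilon$ vanish at $0$, because the moments of $\hat\chi$ of positive order vanish. On $[0,1]$ they are bounded by polynomials in $|\Xi_z|/z^{1/2}$ and $|Y_z|/z^{3/2}$, which have bounded moments. Hence
\begin{equation}\label{tail}
\|X-X^\Lambda\|_{L^2(\PP)}\lesssim\Lambda^{-M}\qquad\text{for every }M .
\end{equation}
Interpolate between \eqref{cut} and \eqref{tail} for $X^{2\Lambda}-X^\Lambda$, and sum over dyadic scales. This extends \eqref{tail} to every $L^q(\PP)$, and shows that $X$ and $X^\Lambda$ are bounded in these spaces. By multilinearity,
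\[
|\cD(X_1,\dots,X_N)|\lesssim\Lambda^{dN}\eps_d/z+\Lambda^{-M}.
\]
Take for $\Lambda$ a small power of $z/\eps_d$, and then take $M$ large.
\end{proof}

\section{The Speckle Pattern at Long Distance}\label{s:speckle}

Fix $\ka_0>0$ and put $\ka_\Omega=\ka_0+\eps\Omega/z^2$. Let $\mathsf B$ be a Brownian motion in $\R^d$ with covariance matrix $\Sigma$, and define
\[
\mathcal H(x,\Omega)=\exp\Big(i\ka_0x\cdot\mathsf B_1+\frac{i\Omega}2\int_0^1|\mathsf B_t|^2dt\Big),\qquad
\mathcal C_r(x,\Omega)\,dr=\E\Big[\mathcal H(x,\Omega);\ \int_0^1\mathsf B_t\,dt\in dr\Big],
\]
with $\mathcal C_r$ continuous in $r$. Note that $\mathcal C_r(0,0)>0$ is a Gaussian density.

\begin{proposition}\label{p:speckle}
As $z\to\infty$, the following fields converge, in finite-dimensional distributions and with all moments, to centred circular complex Gaussian fields $Z$.
\begin{enumerate}
\item[(i)] Plane wave. Let $\eps\in(0,1]$ be fixed, or depend on $z$ in any way. The field $[U_{\ka_\Omega}(z)1](x/\sqrt z)$ has limiting covariance
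\[
\E\, Z(x,\Omega)\overline{Z(x',\Omega')}=\E\,\mathcal H(x-x',\Omega-\Omega').
\]
\item[(ii)] Beams. Let $\eps=1$ and $r\in\R^d$. The field $z^{3d/4}[U_{\ka_\Omega}(z)\varphi](z^{3/2}r+x/\sqrt z)$, indexed also by the Schwartz function $\varphi$, has limiting covariance
\[
\E\, Z(\varphi,x,\Omega)\overline{Z(\varphi',x',\Omega')}=(\varphi,\bar\varphi')\,\mathcal C_r(x-x',\Omega-\Omega').
\]
\end{enumerate}
For a nonzero source the normalized intensity is asymptotically exponential, and the scintillation index $\E|u|^4/(\E|u|^2)^2-1$ equals $1+O(z^{-\beta})$ for every $\beta<1$.
\end{proposition}

\begin{proof}
We first show that $\cD=O(z^{-\beta})$ for the rescaled fields. In case (i) this is Proposition \ref{p:point}. In case (ii), let $X=z^{3d/4}[U_\ka(z)\varphi](x_0)$, and define $X^\Lambda$ by applying $\chi(-i\nabla/(\Lambda\sqrt z))$ before evaluating at $x_0$. Then \eqref{cut} holds. By \eqref{kick},
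\[
\E|X-X^\Lambda|^2=z^{3d/2}\int|f^\xi(x_0-y/\ka)|^2m_z(d\xi,dy),\qquad f^\xi=(1-\chi)\Big(\frac{-i\nabla+\xi}{\Lambda\sqrt z}\Big)S_\ka(z)\varphi .
\]
For every $M$ we have $\|f^\xi\|_2+\|f^\xi\|_\infty\lesssim\Lambda^{-M}\jb{\xi/\sqrt z}^M$. Using the $L^2$ norm on the regular part of $m_z$ and the supremum on its singular part, we obtain \eqref{tail}. The rest of the proof of Proposition \ref{p:point} applies unchanged. It also shows that each $\|X\|_{L^q(\PP)}$ is bounded by a Schwartz seminorm of $\varphi$, uniformly in $z\ge1$, $x_0$ and $\ka$.

It remains to find the first two moments. The means are exponentially small. For two wavenumbers of the same sign we have $|\theta|\gtrsim1$, so $\E XX'=O(z^{-2})$ by Proposition \ref{p:kernel} and \eqref{Gb}. For the wavenumbers $\ka_\Omega$ and $-\ka_{\Omega'}$ we have $\theta z^2\to-(\Omega-\Omega')/(2\ka_0^2)$. By Donsker's theorem the path $\Xi_{zt}/\sqrt z$ converges in law to $\ka_0\mathsf B_t$. In case (i), the covariance now follows from \eqref{pair} with $f=f'=1$.

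In case (ii), the functions $h$ are equicontinuous and decay uniformly, by Proposition \ref{p:kernel}. Their weak convergence is therefore uniform, and
\[
\ka_0^d\,z^{3d/2}K_{z^{3/2}y}\big((x-x')/\sqrt z\big)\longrightarrow\mathcal C_{y/\ka_0}(x-x',\Omega-\Omega')\qquad\text{uniformly in }y .
\]
The singular part contributes $O(z^{3d/2}e^{-cz})$. In \eqref{K}, take the argument $v$ of $f$ as the variable of integration; the Jacobian is $\ka_\Omega^d$. Since $\||v|f\|_2=O(z)$, we may restrict to $|v|\le z^{5/4}$, where $y/z^{3/2}\to\ka_0r$.

The argument of $f'$ is $(1+O(z^{-2}))v+O(z^{-1/2})$. Replacing it by $v$ changes $f'$ by $o(1)$ in $L^2$, because $\|\nabla f'\|_2=O(1)$ and $\|v\cdot\nabla f'\|_2=O(z)$. Finally $(f,f')\to(\varphi,\bar\varphi')$, since $z(1/\ka_\Omega-1/\ka_{\Omega'})\to0$. This gives the stated covariance.

All moments thus converge to those of the Gaussian field, which is determined by its moments. The last assertion follows from $\E|X|^4=2(\E|X|^2)^2+O(z^{-\beta})$.
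\end{proof}

The limiting covariances are of the diffusive type found under weak coupling in \cite{BN2,GS22}. In particular, the $L^{-2}$ law of \cite{GS22} for the width of the frequency memory band holds in a fixed medium.

\section{Time-Reversal Stability in a Fixed Medium}\label{s:stab}

We return to Section \ref{s:tr}, with $\eps=1$, $z=L$ and a fixed mirror. Let ${\rm SNR}(X)=|\E X|^2/\Var X$ and $\gamma(\Omega)=\mathcal C_0(0,\Omega)/\mathcal C_0(0,0)$.

\begin{proposition}\label{p:tr}
Let $Z_n$ be independent centred circular Gaussian fields with covariance $\mathcal C_0$. As $L\to\infty$, in finite-dimensional distributions and with all moments,
\[
L^{3d/2}\,\hat u_{\rm tr}(x/\sqrt L;\ka_\Omega,\ka_{\tilde\Omega})\longrightarrow\sum_n\lambda_nZ_n(x,\Omega)\overline{Z_n(0,\tilde\Omega)} .
\]
At the focus the SNR tends to $(r_0/\rho_0)^d|\gamma(\Omega-\tilde\Omega)|^2$. For a nonzero pulse spectrum $\hat f\ge0$ that is continuous and compactly supported,
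\begin{equation}\label{snr}
{\rm SNR}\Big(\int\hat f(\Omega)\hat u_{\rm tr}(0;\ka_\Omega,\ka_\Omega)\,d\Omega\Big)\longrightarrow\Big(\frac{r_0}{\rho_0}\Big)^d\frac{(\int\hat f)^2}{\iint\hat f(\Omega)\hat f(\Omega')|\gamma(\Omega-\Omega')|^2d\Omega\,d\Omega'} .
\end{equation}
\end{proposition}

\begin{proof}
Schwartz seminorms of $\phi_n$ grow polynomially in $|n|$. By the moment bound in the preceding proof, the series \eqref{utr} multiplied by $L^{3d/2}$ therefore converges in every $L^q(\PP)$, uniformly in $L\ge1$ and in the wavenumbers. Apply Proposition \ref{p:speckle}(ii) to its partial sums. The limits $Z_n$ are independent because the $\phi_n$ are orthonormal.

At $x=0$ the limit has mean $\mathcal C_0(0,\Omega-\tilde\Omega)\sum\lambda_n$ and variance $\mathcal C_0(0,0)^2\sum\lambda_n^2$. When $\tilde\Omega=\Omega$, its values at $\Omega$ and $\Omega'$ have covariance $|\mathcal C_0(0,\Omega-\Omega')|^2\sum\lambda_n^2$. Both formulas follow from \eqref{elements}, with dominated convergence for \eqref{snr}.
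\end{proof}

Without a frequency shift, the limiting amplitude at the focus is a weighted sum of independent exponential variables.

For $d=2$ and $\Sigma=(D/8)I$, where $D$ is the coefficient used in \cite{GS22}, the function $\gamma$ is elementary. The Cameron--Martin formula for a standard real Brownian motion $\mathsf b$ reads
\[
\E\exp\Big(-\frac{s^2}2\int_0^1\mathsf b_t^2\,dt+i\xi\int_0^1\mathsf b_t\,dt\Big)=(\cosh s)^{-1/2}e^{-\xi^2H/6},\qquad H=\frac{3(s-\tanh s)}{s^3}.
\]
Integrating over $\xi$ in each coordinate and continuing analytically gives
\[
\gamma(\Omega)=\frac1{H\cosh s}=\frac{s^3}{3(s\cosh s-\sinh s)},\qquad s^2=-\frac{iD\Omega}8 .
\]
The broadband formula in Section 7.2 of the arXiv version of \cite{GS22}, taken for $DL^3\gg r_0^2$, has $(\operatorname{Re}H)^2$ where \eqref{snr} has $|H|^2$. The difference can be traced to the last Gaussian integration there, whose determinant should also contain $(\operatorname{Im}h_\Omega)^2$ in the notation of that paper. This affects the numerical constant, but not the proportionality of the SNR to the number of elements and to the bandwidth.

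\section{Conclusion}

The Gaussian summation rule for the It\^o--Schr\"odinger equation holds, at every order and for arbitrary frequencies, when either the coupling is weak or the distance is large. In a fixed medium this proves the Gaussian conjecture for plane waves and beams, and it determines the law of the time-reversed wave.

The rate is optimal uniformly over square-integrable sources and receivers. The pointwise estimates lose an arbitrarily small power, and particular sources may converge faster. We have not addressed convergence in function spaces or axial shifts, which are treated under weak coupling in \cite{BN2}. Our hypothesis covers Gaussian spectra and von K\'arm\'an spectra with a Gaussian inner-scale cutoff. It excludes pure power-law spectra.

\appendix
\section{Smoothing by the Jump Process}\label{app}

We prove Proposition \ref{p:kernel} by splitting off a smooth part of the jump law and integrating by parts. This is a standard device for local limit theorems; see, for example, \cite{BC}. Put $\vartheta=\theta z^2$.

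Choose a real even $\phi\in C_c^\infty$ with $\|\phi\|_2=1$, and $\lambda>0$, such that $\lambda\phi^2dk\le|\ka\ka'|\nu$. Write $\Xi=\Xi'+\Xi''$, where the two compound Poisson processes are independent and $\Xi'$ has L\'evy measure $\lambda\phi^2dk$. Both are martingales. By the inequalities of Doob and Rosenthal, their suprema on $[0,z]$, divided by $\sqrt z$, have moments of all orders bounded for $z\ge1$.

Divide $[0,z]$ into $3J$ equal intervals, with $J$ to be chosen. Consider the event that each interval contains between half and twice the expected number of jumps of $\Xi'$. Its complement has probability $\lesssim e^{-cz}$. Let $m_z\sing$ be the contribution of the complement. The required bound on $m_z\sing$ follows by Cauchy--Schwarz.

On the event, condition on $\Xi''$ and on the jump times $s_1,\dots,s_n$ of $\Xi'$. The sign in the definition of $m_z$ is then fixed. The jump sizes $\mathbf k\in\R^{dn}$ have density $\phi_*^2$, where $\phi_*=\phi^{\otimes n}$. For $\mathbf e\in\R^{dn}$ and $0\le t\le1$ put
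\[
H_{\mathbf e}(t)=z^{-1/2}\sum_{s_i\le zt}e_i ,\qquad\text{so that }\ \|H_{\mathbf e}\|_\infty\lesssim|\mathbf e| .
\]
The rescaled path is $H=H_{\mathbf k}+H''$, with $H''(t)=\Xi''_{zt}/\sqrt z$, and $\zeta=(H(1),\int_0^1H)$. Let $\Lambda=1+\|H''\|_\infty$. The derivatives of the Fourier transform of $h$ at $a\in\R^{2d}$ are averages, with weights of modulus at most one, of
\[
I=\int\zeta^\alpha\exp\Big(-ia\cdot\zeta-i\vartheta\int_0^1|H|^2\Big)\phi_*^2\,d\mathbf k .
\]

We need the following bound, uniform in $n$. If $A$ is a product of a fixed number of operators $\mathbf e\cdot\mathbf k$ and $\mathbf e\cdot\nabla$ with $|\mathbf e|\lesssim1$, then
\begin{equation}\label{dimfree}
\|A\phi_*\|_2\lesssim1,\qquad\|A(\phi_*^2)\|_1\lesssim1 .
\end{equation}
For multiplications alone, the first bound follows from Khintchine's inequality for independent symmetric variables and H\"older's inequality. For derivatives alone, it follows in the same way after a Fourier transform, since $|\hat\phi|^2$ is even and decays rapidly. In general, move all multiplications in $A^*A$ to the left; the commutators are bounded scalars. Then apply Cauchy--Schwarz to each term of $(\phi_*,A^*A\phi_*)$. The second bound follows from the first by Leibniz's rule.

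\emph{Decay in $a$.} Let $n_1,n_2$ be the numbers of jumps in the first and last intervals. Set $e_i=\sqrt z\,v_1/n_1$ on the first, $e_i=\sqrt z\,v_2/n_2$ on the last, and $e_i=0$ elsewhere. Then $\mathbf e\cdot\nabla\zeta=(v_1+v_2,\,t_1v_1+t_2v_2)$, with $2/3\le t_1\le1$ and $0\le t_2\le1/3$. So we can arrange that $\mathbf e\cdot\nabla\zeta=a/|a|$ with $|\mathbf e|\lesssim1$.

The components of $\zeta$, and the function $\mathbf e\cdot\nabla\int|H|^2=2\int H_{\mathbf e}\cdot H$, are affine in $\mathbf k$, with bounded gradient and constant term $O(\Lambda)$. Integrating by parts $m$ times along $\mathbf e$ when $|a|\ge1$, and using \eqref{dimfree}, gives
\begin{equation}\label{I1}
|I|\lesssim\Lambda^{m+|\alpha|}\jb\vartheta^m\jb a^{-m}.
\end{equation}

\emph{Decay in $\vartheta$.} Group the intervals into $J$ consecutive triples, and let $n_0=\lceil\lambda z/(6J)\rceil$. In the $j$th triple choose $n_0$ jumps in the first interval and $n_0$ in the third. Let $\mathbf e^j$ equal $(2n_0)^{-1/2}$ times a fixed unit vector on the former, the opposite vector on the latter, and zero elsewhere.

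The $\mathbf e^j$ are orthonormal, the functions $H_{\mathbf e^j}$ have disjoint supports, and $q_j=\int|H_{\mathbf e^j}|^2\gtrsim1$. In the coordinates $t_j$ along these vectors the phase is therefore $-\sum_j(\vartheta q_jt_j^2+c_jt_j)$ plus a constant. The function $e^{-i(\vartheta q_jt^2+c_jt)}$ has a primitive of size $O(|\vartheta|^{-1/2})$, uniformly in $c_j$. When $|\vartheta|\ge1$, integrate by parts once in each $t_j$. With \eqref{dimfree} this gives
\begin{equation}\label{I2}
|I|\lesssim\Lambda^{|\alpha|}\jb\vartheta^{-J/2}.
\end{equation}

Take $m=2(M+2d+1)$ and $J=2m+4M$. The geometric mean of \eqref{I1} and \eqref{I2}, averaged over the conditioning, gives
\[
|\partial^\alpha\hat h(a)|\lesssim\jb\vartheta^{-M}\jb a^{-M-2d-1}\qquad(|\alpha|\le M).
\]
Fourier inversion completes the proof. \qed

\end{document}
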